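\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Pol}{\mathcal P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Erd\H{o}s--Solovej theorem\\
on Dirac operators on $\S^3$ and $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
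Erd\H{o}s and Solovej expressed the spectrum of the Dirac operator on
$\S^3$, for any magnetic field parallel to the Hopf fibers, through the
spectra of Dirac operators on $\S^2$. We give a short proof of their
theorem, including multiplicities and spin directions. All the
two-dimensional operators are restrictions of one $2\times2$ matrix of
differential operators on $\S^3$, and one scalar potential reduces all
their kernels to spaces of homogeneous polynomials. The count of zero modes
on $\S^3$ and $\R^3$ follows.
\end{abstract}

\section{Introduction}

Loss and Yau \cite{LY} discovered that the operator
\begin{equation}\label{eq:flat}
   \sigma\cdot(-i\nabla-A)
\end{equation}
can have a zero mode in $L^2(\R^3;\C^2)$ while its magnetic field has finite
energy. Such modes make a one-electron atom unstable when the nuclear charge
is large \cite{FLL}. Fields with several zero modes were constructed by
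Adam, Muratori and Nash \cite{AMN1,AMN2}.

Exact dimensions were obtained by Erd\H{o}s and Solovej \cite{ES}. Their
main result, Theorem~8.1 of \cite{ES}, describes the whole spectrum of the
Dirac operator $\D_M$ on $M=\S^3$ when the field is parallel to the Hopf
fibers. They build spinor bundles on $\S^2$ from two charts, and lift
bundles, connections and Dirac operators along a Riemannian submersion. A
curvature computation gives an operator commuting with $\D_M$, and each of
its eigenspaces is identified with a space of lifted spinors by its own
gauge transformation. The Aharonov--Casher theorem on $\S^2$, proved by
conformal transformation to the plane, then counts the two-dimensional zero
modes. The theorem is applied to strong fields in \cite{E}, and the
construction is adapted to singular fields in \cite{PSS}.

The only other route known to us is to combine the splitting of the Dirac
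operator on a circle bundle, due to Ammann and B\"ar \cite{AB} (see
\cite{A} for twisted operators), with the Riemann--Roch theorem. This also
requires comparing the spin connections of the base and the total space.

Here we work throughout with functions on $\S^3$. Fourier series along the
fibers split $L^2(\S^3;\C^2)$ into subspaces $V_n$, $n\in\Z$, on which
\begin{equation}\label{eq:intro}
  \D_M+\tfrac12=H+(t-n)\sigma_3,\qquad
  H=2\begin{pmatrix}0&-e^{v}\bar Ze^{-v}\\ e^{-v}Ze^{v}&0\end{pmatrix}.
\end{equation}
In this formula $2\pi t$ is the flux, $v$ solves a Poisson equation on
$\S^2$, and $\bar Z$ is the tangential Cauchy--Riemann operator. The
restriction of $H$ to $V_n$ is itself the Dirac operator on $\S^2$ that
appears in the theorem. We check this directly from the definition, where it
amounts to the product rule. Its kernel can be read off from
(\ref{eq:intro}), and what is left is a $2\times2$ eigenvalue problem.

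Thus no connection has to be lifted or compared with another, no Riemann
tensor or transition function is computed, and one gauge serves for all $n$.
We do not assume the Aharonov--Casher, Riemann--Roch or index theorem.
Besides Liouville's theorem, we use two standard analytic facts about a
closed connected Riemannian manifold \cite[Chapters II.5 and III.5]{LM}.
First, every smooth function of mean zero is the Laplacian of a smooth
function. Second, a Dirac operator is essentially self-adjoint, has discrete
spectrum, and has an orthonormal basis of smooth eigenspinors. For the
passage to $\R^3$ we also use that weak solutions of a Dirac equation with
smooth coefficients are smooth.

Several ingredients are borrowed. The expression for the Dirac operator on
$\S^3$ in an invariant frame goes back to Hitchin \cite{H}; Ross and
Schroers \cite{RS} use it to construct magnetic zero modes from homogeneous
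polynomials. The closest precedent is the work of Jante and Schroers
\cite[Sect.~2]{JS}. For a \emph{constant} field on $\S^2$ they rewrite the
coordinate expression of the Dirac operator as an operator on the spaces
$V_n$, and describe its kernel by polynomials. The factors $e^{\pm v}$ are
the device of Aharonov and Casher \cite{AC}, and they occur in three
dimensions in \cite{AMN2}. The separation of variables and the final
diagonalization are those of \cite{AB,ES}. Our contribution is the direct
derivation of (\ref{eq:intro}), with the identification of $H$, for an
arbitrary field along the fibers, and the short complete proof that results.

Section~\ref{sec:spin} fixes the definitions and Sect.~\ref{sec:hopf} the
frame on $\S^3$. The main result is Theorem~\ref{thm:main} in
Sect.~\ref{sec:main}, where its consequences for zero modes are also stated.
The passage to $\R^3$ is carried out in the Appendix.

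\section{$Spin^c$ connections}\label{sec:spin}

We use the conventions of \cite{ES} and identify vectors with one-forms by
the metric. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.

\begin{defi}[Spinor bundle, connection, Dirac operator]
A \emph{spinor bundle} over an oriented Riemannian manifold of dimension 2
or 3 is a Hermitian bundle $\Psi$ of rank two, with a linear map $\sigma$
from tangent vectors to traceless Hermitian endomorphisms such that
$\sigma(X)^2=|X|^2$. In dimension 3 we require
$\sigma(e_1)\sigma(e_2)\sigma(e_3)=i$ for oriented orthonormal bases. A
\emph{$Spin^c$ connection} is a unitary connection on $\Psi$ with
\begin{equation}\label{eq:compat}
   [\nabla_X,\sigma(Y)]=\sigma(\nabla_XY),
\end{equation}
where $\nabla_XY$ is the Levi-Civita derivative. Its \emph{Dirac operator}
is $\D=-i\sum_j\sigma(e_j)\nabla_{e_j}$, for any orthonormal basis $e_j$.
Its \emph{magnetic form} $\beta$ is $i/2$ times the trace of its curvature.
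\end{defi}

If $\nabla=d+\Gamma$ in a local trivialization, then
$\Tr(\Gamma\wedge\Gamma)=0$ gives
\begin{equation}\label{eq:beta}
   \beta=\tfrac i2\,d\Tr\Gamma .
\end{equation}
The following familiar fact lets us choose any convenient model of a Dirac
operator with a given field.

\begin{prop}[The field determines the operator]\label{prop:unique}
Over a simply connected manifold, two spinor bundles $\Psi,\Psi'$ with
$Spin^c$ connections of the same magnetic form are related by a unitary
bundle map intertwining $\sigma$ and $\nabla$, and hence $\D$.
\end{prop}

\begin{proof}
Each fiber has an orthonormal basis in which $\sigma(e_j)=\sigma_j$, and
only scalars commute with both $\sigma_1$ and $\sigma_2$. So the maps
intertwining $\sigma$ are multiples of unitaries and form a line bundle
$K\subset\mathrm{Hom}(\Psi,\Psi')$. By (\ref{eq:compat}) the induced
connection preserves $K$. The isomorphism $K\otimes\Psi\to\Psi'$ respects
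connections, so $K$ has curvature $-i(\beta'-\beta)=0$. A parallel section
of $K$, suitably normalized, is the required map.
\end{proof}

\section{A frame adapted to the Hopf map}\label{sec:hopf}

Let $M$ be the unit sphere in $\C^2$. The Hopf map $\phi:M\to N$ is the
quotient by the action $z\mapsto e^{i\theta}z$. Its fibers have length
$2\pi$, and with the quotient metric $N$ is the round 2-sphere of radius
$\frac12$ and area $\pi$. We regard functions and forms on $N$ as objects on
$M$ by pulling them back.

Let $u_3$ be the generator of the action, and put
$$
  Z=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2},\qquad
  u_1=i(Z-\bar Z),\qquad u_2=Z+\bar Z .
$$
As vectors in $\C^2$, the fields $u_1,u_2,u_3$ are
$(i\bar z_2,-i\bar z_1)$, $(\bar z_2,-\bar z_1)$, $(iz_1,iz_2)$, so they
form an orthonormal frame of $M$. From $[u_3,Z]=-2iZ$ and
$[Z,\bar Z]=-iu_3$ we get
\begin{equation}\label{eq:brackets}
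  [u_1,u_2]=2u_3,\qquad [u_2,u_3]=2u_1,\qquad [u_3,u_1]=2u_2 .
\end{equation}
Let $u^1,u^2,u^3$ be the dual frame and write $\nu=u^3$. As in \cite{ES}, we
orient $M$ by $u_1,u_2,u_3$ and $N$ by $\phi_*u_1,\phi_*u_2$. Then
\begin{equation}\label{eq:dnu}
  {*\nu}=u^1\wedge u^2=\vol_N,\qquad d\nu=-2\,\vol_N .
\end{equation}

A smooth function on $M$ has \emph{weight} $j\in\Z$ if
$f(e^{i\theta}z)=e^{ij\theta}f(z)$, that is, if $-iu_3f=jf$. Vector fields
$X$ on $N$ correspond to fields $\wt X=X_1u_1+X_2u_2$ on $M$ that commute
with $u_3$. By (\ref{eq:brackets}) this condition says that
$$
   \wh X:=X_1+iX_2\quad\mbox{has weight }-2 .
$$
Since $\wt X$ commutes with $u_3$, it preserves weights.

\begin{lm}[Levi-Civita connections]\label{lm:LC}
On $M$ we have $\nabla_{u_j}u_k=\frac12[u_j,u_k]$. On $N$ we have
$\wh{\nabla_XY}=\wt X\wh Y$.
\end{lm}

\begin{proof}
Each formula defines a connection, and it suffices to check that it is
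metric and torsion free. On $M$ both properties are immediate from
(\ref{eq:brackets}). On $N$ the connection is metric because
$(X,Y)=X_1Y_1+X_2Y_2$. The field $[\wt X,\wt Y]$ projects to $[X,Y]$, and
$[u_1,u_2]$ projects to zero. Hence $\wh{[X,Y]}=\wt X\wh Y-\wt Y\wh X$,
which says that the torsion vanishes.
\end{proof}

\section{Magnetic fields along the fibers}\label{sec:main}

\subsection{The spectrum and the zero modes}

Let $\beta_M=g\,{*\nu}$ be a smooth real closed two-form on $M$. By
(\ref{eq:dnu}), closedness means $u_3g=0$, so $g$ is a function on $N$.
Define $t\in\R$, $m\in\Z$ and $c\in(-\frac12,\frac12]$ by
\begin{equation}\label{eq:t}
  t=m+c=\frac1{(2\pi)^2}\int_M\beta_M\wedge\nu
   =\frac1{2\pi}\int_Ng\,\vol_N .
\end{equation}
For $k\in\Z$ the form
$$
   \beta_N(k)=\bigl(g-2(k+c)\bigr)\vol_N
$$
has flux $2\pi(m-k)$. Let $\D_M$ and $\D_{N,(k)}$ be Dirac operators on $M$
and $N$ with magnetic forms $\beta_M$ and $\beta_N(k)$. They are constructed
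in Sect.~\ref{sec:models}, and are unique in the sense of
Proposition~\ref{prop:unique}. Let $\Sigma_+(k)$ be the list of positive
eigenvalues of $\D_{N,(k)}$, repeated according to multiplicity.

\begin{thm}[Spectrum on $\S^3$; Erd\H{o}s--Solovej]\label{thm:main}
Put $S_k=\{\sgn(m-k)(k+c)-\frac12\}$ for $k\ne m$, and $S_m=\emptyset$.

(i) We have
$$
  \Spec\D_M=\bigcup_{k\in\Z}\Bigl(S_k\cup
  \Bigl\{\pm\sqrt{\lambda^2+(k+c)^2}-\tfrac12\;:\;
  \lambda\in\Sigma_+(k)\Bigr\}\Bigr).
$$

(ii) Multiplicities are obtained by adding the following contributions: one
for each choice of $k$, of an entry $\lambda$ of $\Sigma_+(k)$ and of a
sign, and $|m-k|$ for the element of each $S_k$.

(iii) For $k\neq m$, the eigenspace belonging to the element of $S_k$
contains a subspace of dimension $|m-k|$ on which $\sigma(\nu)=\sgn(m-k)$.
\end{thm}

Before the proof we record the two consequences drawn in \cite{ES}.

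\begin{thm}[Zero modes on $\S^3$]\label{thm:S3}
If $c=\frac12$, then
$$
  \dim\Ker\D_M=\max\{m,-m-1\},\qquad \dim\Ker(\D_M+1)=\max\{-m,m+1\}.
$$
\end{thm}

\begin{proof}
Since $|k+c|\ge\frac12$, all the square roots exceed $\frac12$. So the
eigenvalues $0$ and $-1$ can come only from $S_0$ and $S_{-1}$, which
contribute $|m|$ and $|m+1|$ respectively. The first set is $\{0\}$ for
$m>0$ and $\{-1\}$ for $m<0$. The second is $\{-1\}$ for $m>-1$ and $\{0\}$
for $m<-1$.
\end{proof}

\begin{thm}[Zero modes on $\R^3$]\label{thm:R3}
Let $\tau:\R^3\to M\setminus\{p\}$ be an inverse stereographic projection,
and let $A$ be a smooth real one-form with $dA=\tau^*\beta_M$. Then the
kernel of (\ref{eq:flat}) in $L^2(\R^3;\C^2)$ has the same dimension as
$\Ker\D_M$.
\end{thm}

This is proved in the Appendix. Taking $t=m+\frac12$ with $m\ge0$, one
obtains kernels of every finite dimension on both spaces. The next three
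subsections prove Theorem~\ref{thm:main}.

\subsection{One matrix for both spheres}\label{sec:models}

By (\ref{eq:t}) the function $g-2t$ has mean zero on $N$. Choose a real
$v\in C^\infty(N)$ with $d{*dv}=(g-2t)\vol_N$, the Hodge star being that of
$N$, and put
\begin{equation}\label{eq:a}
  a={*dv}=(u_1v)u^2-(u_2v)u^1,\qquad \alpha=a-t\nu .
\end{equation}
Then $d\alpha=\beta_M$ by (\ref{eq:dnu}). On $C^\infty(M;\C^2)$ define
\begin{equation}\label{eq:H}
  H=\sigma_1\bigl(-iu_1-a(u_1)\bigr)+\sigma_2\bigl(-iu_2-a(u_2)\bigr).
\end{equation}
For $n\in\Z$, let $V_n$ consist of the $\psi=(\psi_1,\psi_2)$ whose
components have weights $1-n$ and $-1-n$ respectively. Equivalently,
\begin{equation}\label{eq:Vn}
  V_n=\{\psi\in C^\infty(M;\C^2)\;:\;-iu_3\psi=(\sigma_3-n)\psi\}.
\end{equation}

\begin{prop}[The operator on $\S^3$]\label{prop:M}
We may take $\Psi=M\times\C^2$, $\sigma(u_j)=\sigma_j$ and
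\begin{equation}\label{eq:DM}
  \D_M=\sum_{j=1}^3\sigma_j\bigl(-iu_j-\alpha(u_j)\bigr)-\tfrac32
      =H+\sigma_3(t-iu_3)-\tfrac32 .
\end{equation}
\end{prop}

\begin{proof}
The connection $\nabla_X=X-\frac i2\sigma(X)-i\alpha(X)$ is unitary. It
satisfies (\ref{eq:compat}) by Lemma~\ref{lm:LC}, because
$[-\frac i2\sigma_j,\sigma_k]=\sigma(\frac12[u_j,u_k])$. By (\ref{eq:beta})
its magnetic form is $d\alpha=\beta_M$. Its Dirac operator is (\ref{eq:DM}),
since $\sum_j\sigma_j^2=3$.
\end{proof}

\begin{prop}[The operators on $\S^2$]\label{prop:N}
Let $n=m-k$. Then $V_n$ is the space of smooth sections of a spinor bundle
over $N$, and we may take $\D_{N,(k)}=H|_{V_n}$.
\end{prop}

\begin{proof}
The quotient of $M\times\C^2$ by the action
$(z,w)\mapsto(e^{i\theta}z,e^{i\theta(\sigma_3-n)}w)$ is a Hermitian bundle
over $N$ whose sections are the elements of $V_n$. For a vector field $X$ on
$N$ set
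$$
  \sigma(X)=X_1\sigma_1+X_2\sigma_2
   =\begin{pmatrix}0&\overline{\wh X}\\ \wh X&0\end{pmatrix},
  \qquad \nabla_X=\wt X-ia(X).
$$
Both operators preserve $V_n$, because $\wh X$ has weight $-2$ and $\wt X$
preserves weights. Clearly $\sigma(X)^2=|X|^2$ and $\nabla$ is unitary. By
Lemma~\ref{lm:LC}, condition (\ref{eq:compat}) is the product rule for
$\wt X$. To evaluate the Dirac operator at $z\in M$, use the orthonormal
basis $\phi_*u_1(z),\phi_*u_2(z)$ of $T_{\phi(z)}N$. The result is
(\ref{eq:H}).

To find the magnetic form, trivialize the bundle by
$\psi\mapsto\psi\circ s$, where $s$ is a local section of $\phi$. Since
$\wt X=s_*X-(s^*\nu)(X)u_3$ along $s$, equation (\ref{eq:Vn}) gives
$\Gamma=-i(\sigma_3-n)s^*\nu-ia$. By (\ref{eq:beta}) and (\ref{eq:dnu}),
$$
  \beta=da-n\,s^*d\nu=\bigl(g-2(t-n)\bigr)\vol_N .
$$
This is $\beta_N(k)$, because $t-n=k+c$.
\end{proof}

\subsection{The kernel of $H$}

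Let $\Pol_j$ be the space of homogeneous polynomials of degree $j$ in
$z_1,z_2$, restricted to $M$. It has dimension $j+1$ for $j\ge0$, and we put
$\Pol_j=\{0\}$ for $j<0$.

\begin{prop}[Zero modes of $H$]\label{prop:ker}
For every $n\in\Z$,
\begin{equation}\label{eq:ker}
  \Ker H|_{V_n}=\bigl\{(e^{-v}\bar P,\;e^{v}Q)\;:\;
   P\in\Pol_{n-1},\ Q\in\Pol_{-n-1}\bigr\}.
\end{equation}
This space has dimension $|n|$, and $\sigma_3=\sgn n$ on it.
\end{prop}

\begin{proof}
We have $-i(u_1+iu_2)=2Z$ and $-i(u_1-iu_2)=-2\bar Z$. By (\ref{eq:a}),
$a(u_1)+ia(u_2)=-2Zv$. Hence
$$
  H=2\begin{pmatrix}0&-\bar Z+(\bar Zv)\\ Z+(Zv)&0\end{pmatrix}
   =2\begin{pmatrix}0&-e^{v}\bar Ze^{-v}\\ e^{-v}Ze^{v}&0\end{pmatrix}.
$$
So $\psi\in V_n$ is in the kernel exactly when $\bar Z$ annihilates
$e^v\bar\psi_1$ and $e^{-v}\psi_2$. These functions have weights $n-1$ and
$-n-1$. Elements of $\Pol_j$ have weight $j$ and are annihilated by
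$\bar Z$, so it remains to prove the converse.

Let $f$ have weight $j$ and $\bar Zf=0$. Extend it smoothly to
$\C^2\setminus\{0\}$ by $f(\zeta z)=\zeta^jf(z)$, $\zeta\in\C\setminus\{0\}$.
Then
$$
  \bar z_1\partial_{\bar z_1}f+\bar z_2\partial_{\bar z_2}f=0,\qquad
  z_2\partial_{\bar z_1}f-z_1\partial_{\bar z_2}f=0 .
$$
The first equation follows by differentiating in $\bar\zeta$. The second is
$\bar Zf=0$, which extends off $M$ because $\bar Z$ is tangent to $M$ and
commutes with real dilations. The determinant of this system is $-|z|^2$, so
$f$ is holomorphic. The entire function $f(w,1)$ is bounded by
$C(1+|w|^2)^{j/2}$. By Liouville's theorem it is a polynomial of degree at
most $j$, and it vanishes if $j<0$. Thus $f=z_2^jf(z_1/z_2,1)$ belongs to
$\Pol_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Expanding each component in a Fourier series along the fibers, we see that
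the spaces $V_n$ are mutually orthogonal and span a dense subspace of
$L^2(M;\C^2)$. On $V_n$ the inner products over $M$ and over $N$ differ only
by the factor $2\pi$. Fix $k$ and let $n=m-k$. Inserting (\ref{eq:Vn}) into
(\ref{eq:DM}) gives
\begin{equation}\label{eq:key}
   \D_M+\tfrac12=H+(k+c)\sigma_3\qquad\mbox{on }V_n .
\end{equation}
Here $H=\D_{N,(k)}$ by Proposition~\ref{prop:N}. The unitary $\sigma_3$
preserves $V_n$ and anticommutes with $H$.

Choose an orthonormal basis of eigenspinors $\xi$ for the positive spectral
subspace of $H|_{V_n}$, one for each entry $\lambda$ of $\Sigma_+(k)$. The
spinors $\sigma_3\xi$ then form such a basis for the negative spectral
subspace. Hence the closure of $V_n$ is the orthogonal sum of
$\Ker H|_{V_n}$ and the planes spanned by the pairs $\xi,\sigma_3\xi$.

On each plane the operator (\ref{eq:key}) has the matrix
$$
   \begin{pmatrix}\lambda&k+c\\ k+c&-\lambda\end{pmatrix},
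$$
with eigenvalues $\pm\sqrt{\lambda^2+(k+c)^2}$. By
Proposition~\ref{prop:ker}, the space $\Ker H|_{V_n}$ has dimension $|m-k|$
and $\sigma(\nu)=\sigma_3=\sgn(m-k)$ on it. There (\ref{eq:key}) is
multiplication by $\sgn(m-k)(k+c)$. This proves (iii).

Letting $k$ run through $\Z$, we obtain an orthonormal basis of
$L^2(M;\C^2)$ consisting of smooth eigenspinors of $\D_M$, with exactly the
stated eigenvalues and multiplicities. Since the spectrum of $\D_M$ is
discrete, (i) and (ii) follow.
\end{proof}

\begin{remark}
Propositions~\ref{prop:N} and \ref{prop:ker} contain the Aharonov--Casher
theorem on $\S^2$. They also make the zero modes in Theorem~\ref{thm:S3}
explicit. These are $(e^{-v}\bar P,0)$ with $P\in\Pol_{m-1}$ if $m>0$, and
$(0,e^vQ)$ with $Q\in\Pol_{-m-2}$ if $m<-1$. For $g=3$ we may take $v=0$,
and the kernel is spanned by the constant spinor $(1,0)$. Formula
(\ref{eq:transfer}) below turns it into the first zero mode of Loss and Yau,
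up to the reflection $x\mapsto-x$.
\end{remark}

\appendix
\section{Appendix: From $\S^3$ to $\R^3$}

We verify directly the one case of conformal covariance \cite{H} that is
needed. The matrix $G$ below is that of \cite{LY}, and it is used for this
purpose in \cite[Sect.~2.3]{RS}. The cutoff argument at the pole is taken
from \cite{ES}.

\begin{proof}[Proof of Theorem \ref{thm:R3}]
Identify $z\in M$ with
$$
  U=\begin{pmatrix}\bar z_1&z_2\\-\bar z_2&z_1\end{pmatrix}\in SU(2).
$$
Then $u_jU=-iU\sigma_j$, that is, $U^{-1}dU=-i\sum_j\sigma_ju^j$. For
$x\in\R^3$ put
$$
  q=1-i\sigma\cdot x,\qquad \rho=qq^*=1+|x|^2,\qquad
  \Omega=2/\rho,\qquad G=\rho^{-3/2}q .
$$
A similarity of $\R^3$ does not affect the dimension of the kernel. Indeed,
rotations act on spinors through $SU(2)$, and $x\mapsto rx+b$ with real
$r\neq0$ only rescales the operator. We may therefore take
$$
   \tau(x)=-p\,q(q^*)^{-1}=p\bigl(1-2(q^*)^{-1}\bigr).
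$$
After a gauge transformation we may also take $A=\tau^*\alpha$.

Differentiation gives $\tau^{-1}d\tau=-i\Omega\,q^{-1}(\sigma\cdot dx)q$, so
$$
  (\tau^*u^j)(\partial_l)=\tfrac12\Omega\Tr(\sigma_jq^{-1}\sigma_lq).
$$
This is $\Omega$ times a rotation matrix, so $\tau^*\vol_M=\Omega^3dx$. By
cyclicity of the trace,
$$
  \sum_l(\tau^*u^j)(\partial_l)\,\sigma_lG
   =\Omega\,q\sigma_jq^{-1}G=\Omega\,G\sigma_j .
$$
Moreover,
$$
  -i\sigma\cdot\nabla G=3i\rho^{-5/2}(\sigma\cdot x)q-3\rho^{-3/2}
   =-\tfrac32\Omega\,G .
$$
The last two identities, the product rule and (\ref{eq:DM}) yield
\begin{equation}\label{eq:transfer}
  \sigma\cdot(-i\nabla-A)\bigl(G\,\xi\circ\tau\bigr)
   =\Omega\,G\,(\D_M\xi)\circ\tau
\end{equation}
for every smooth $\xi$ on $M\setminus\{p\}$. Writing $\psi=G\,\xi\circ\tau$,
we have $|\psi|=\rho^{-1}|\xi\circ\tau|$.

If $\xi\in\Ker\D_M$, then $\xi$ is bounded. Since $\rho^{-1}\in L^2(\R^3)$,
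the spinor $\psi$ is a square integrable zero mode of (\ref{eq:flat}).

Conversely, a zero mode $\psi\in L^2(\R^3;\C^2)$ is smooth, and it defines a
solution of $\D_M\xi=0$ on $M\setminus\{p\}$ with
$$
  \int_M|\xi|^2\,\vol_M=\int_{\R^3}\rho^2\Omega^3|\psi|^2\,dx
   \le8\int_{\R^3}|\psi|^2\,dx .
$$
Let $\chi_\varepsilon:M\to[0,1]$ be smooth, equal to $0$ within distance
$\varepsilon$ of $p$ and to $1$ beyond distance $2\varepsilon$, with
$|d\chi_\varepsilon|\le C/\varepsilon$. Then
$\|d\chi_\varepsilon\|_{L^2}^2=O(\varepsilon)$. Hence
$\D_M(\chi_\varepsilon\xi)=-i\sigma(d\chi_\varepsilon)\xi\to0$ in $L^1$,
while $\chi_\varepsilon\xi\to\xi$ in $L^2$. So $\D_M\xi=0$ weakly on all of
$M$, and $\xi\in\Ker\D_M$. Thus $\xi\mapsto\psi$ is an isomorphism between
the two kernels.
\end{proof}

\end{document}
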